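\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{question}[defn]{Question}
\newcommand{\Z}{\mathbb{Z}}

\title{Separating the Complete Graph with Zigzag Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{separating path system} of a graph is a family of paths such that no two edges lie in exactly the same members of the family. Write $f(K_n)$ for the least size of such a system in $K_n$. Wickes proved that $f(K_n)\leq (21n+16\log_2 n+232)/16$ for $n\geq 44$. We give a short, self-contained proof of the stronger bound $f(K_n)\leq \frac{7}{6}n+4$, valid for every $n$.

The construction rotates one subdivided zigzag path and then applies induction. It needs no generator paths, prime numbers or randomness. A few more lines, using the prime number theorem, recover the known asymptotic value $f(K_n)=(1+o(1))n$.
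\end{abstract}

\section{Introduction}

Separation problems, which go back to R\'enyi \cite{Renyi}, ask how many sets are needed to tell apart the elements of a ground set. Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan \cite{FKKLN} and Balogh, Csaba, Martin and Pluh\'ar \cite{BCMP} studied the version in which the elements are the edges of a graph and the sets must be paths.

\begin{defn}
A path \textbf{separates} two edges if it contains exactly one of them, and a family of paths separates them if one of its members does. A \textbf{separating path system} of a graph $G$ is a family of paths in $G$ that separates every two distinct edges. Its least possible size is denoted by $f(G)$.
\end{defn}

This is the weak notion of separation. In the strong notion, each of the two edges must lie on a path avoiding the other. For complete graphs, \cite{FKKLN} and \cite{BCMP} give $n-1\leq f(K_n)\leq 2n+4$ for $n\geq 10$. Wickes \cite{Wickes} improved the upper bound to
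\begin{equation}\label{eq:wickes}
f(K_n)\leq \frac{21n+16\log_2 n+232}{16}\qquad (n\geq 44).
\end{equation}
Her proof builds a linear forest from three matchings, analyses its components in order to join them into a path, and repairs the family of rotations of that path.

Two later results also imply bounds of this kind. Fernandes, Mota and Sanhueza-Matamala \cite{FMS} showed that $(1+o(1))n$ paths suffice, even for strong separation, using conflict-free hypergraph matchings. Kontogeorgiou and Stein \cite{KS} proved $f(K_n)\leq n+1$, and obtained $n+9$ for strong separation. They use Nagura's theorem on prime gaps to split $K_n$ into cliques of rapidly decreasing prime orders and one small clique. The prime cliques carry Wickes's generator paths, which come from primitive roots, the small clique is handled by a list of examples, and the resulting system is verified by a case analysis.

Our purpose is to give a simpler proof of \eqref{eq:wickes}, in the following form.

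\begin{thm}\label{thm:main}
For every $n$ we have $f(K_n)\leq \frac{7}{6}n+4$.
\end{thm}

Since $\frac76<\frac{21}{16}$ and $4<\frac{232}{16}$, this implies \eqref{eq:wickes}. The bound is weaker than that of \cite{KS}, and the gain lies in the proof, which quotes no other result and treats all $n\geq 5$ alike.

The key object is Walecki's zigzag path (see \cite{Alspach}). We place it on about two thirds of the vertices, labelled by a cyclic group. Its rotations reveal the sum of the endpoints of an edge, and they do so twice over. Half of the edges of the zigzag are therefore spare, and we use them to visit the remaining third of the vertices. What is left is to separate edges with equal sums and to separate edges within the last third. These tasks involve disjoint sets of vertices, so the same paths can perform both.

Several ingredients come from earlier work. Rotating a base path, adding `fixing' paths organised by edge type, and subdividing an edge to accommodate an extra vertex all appear in \cite{Wickes}. Kontogeorgiou and Stein \cite{KS}, whose construction is the closest to ours, subdivide edges of different types for different extra vertices, and concatenate the fixing paths with paths on those vertices. Liu, Xu and Yang \cite{LXY} identify edges by their sum and cyclic distance. Our contribution is to see that the zigzag can take the place of a generator path, together with the fixing paths of Section~\ref{sec:fixing}, which work without any primality assumption.

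For general graphs on $n$ vertices, Bonamy, Botler, Dross, Naia and Skokan \cite{BBDNS} showed that $19n$ paths suffice for strong separation. This was lowered to $10n$ in \cite{LXY} and to $7.75n$ by Cranston, Noyman and Yu \cite{CNY}.

\section{Lower Bound}

We recall the lower bound for comparison. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{lem}[\cite{FKKLN}]\label{lem:lower}
For $n\geq 3$ we have $f(K_n)\geq n-1$.
\end{lem}

\begin{proof}
In a separating system of $m$ paths, at most one edge is uncovered and at most $m$ edges are covered exactly once. Counting incidences gives $m(n-1)\geq 2\binom n2-2-m$, and so $m\geq n-1-\frac2n>n-2$.
\end{proof}

\section{Upper Bounds}

Throughout, $t=2s+1$ with $s\geq 1$, the vertices of $K_t$ are the elements of $\Z_t$, and $[s]=\{1,\dots,s\}$. As $t$ is odd, we may divide by $2$ in $\Z_t$.

\subsection{Zigzag Paths}

The \textbf{sum} of an edge $\{x,y\}$ of $K_t$ is $x+y\in\Z_t$, and its \textbf{type} is the unique $d\in[s]$ with $x-y=\pm d$. For each $c\in\Z_t$ and $d\in[s]$ there is exactly one edge of sum $c$ and type $d$, namely
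\[
e(c,d)=\left\{\frac{c-d}{2},\ \frac{c+d}{2}\right\}.
\]
Along the zigzag path
\[
Z_0=(0,1,-1,2,-2,\dots,s,-s)
\]
the sums are alternately $1$ and $0$, so $Z_0$ consists of all $2s$ edges of sum $0$ or $1$. Adding $c/2$ to every vertex gives a path $Z_c$ consisting of all edges of sum $c$ or $c+1$.

Now let $0\leq r\leq s-1$, and form $K_{t+r}$ by adding a set $W=\{w_1,\dots,w_r\}$ of new vertices. For $c\in\Z_t$, let $P_c$ be the path obtained from $Z_c$ by \textbf{subdividing the edge $e(c,d)$ with the vertex $w_d$}, for each $d\in[r]$. See Figure~\ref{fig:zigzag}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \j/\lab in {0/0,1/1,2/2,3/3,4/-3,5/-2,6/-1}{
  \coordinate (v\j) at ({90-\j*360/7}:2cm);
  \fill (v\j) circle (2pt);
  \node at ({90-\j*360/7}:2.45cm) {$\lab$};}
\draw[thick] (v0)--(v1) (v6)--(v2)--(v5)--(v3);
\draw[thick,red] (v1)--(v6)
  node[midway,circle,draw,fill=white,inner sep=1pt] {\small $w_2$};
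\draw[thick,red] (v3)--(v4)
  node[midway,circle,draw,fill=white,inner sep=1pt] {\small $w_1$};
\end{tikzpicture}
\caption{The path $P_0=(0,1,w_2,-1,2,-2,3,w_1,-3)$ for $t=7$ and $r=2$}
\label{fig:zigzag}
\end{figure}

\begin{lem}\label{lem:rotations}
If two distinct edges of $K_{t+r}$ are not separated by $\{P_c:c\in\Z_t\}$, then either both lie inside $W$, or both lie inside $\Z_t$ and have the same sum.
\end{lem}

\begin{proof}
For an edge $e$, let $I(e)=\{c\in\Z_t:e\in P_c\}$. There are three kinds of edge.
\begin{enumerate}
\item[(a)] If $e$ lies inside $W$, then $I(e)=\emptyset$.
\item[(b)] If $e=e(c,d)$, then $I(e)=\{c-1\}$ when $d\leq r$, and $I(e)=\{c-1,c\}$ when $d>r$.
\item[(c)] If $e=\{x,w_d\}$ with $x\in\Z_t$, then $e\in P_c$ exactly when $x\in e(c,d)$. Hence $I(e)=\{2x-d,\,2x+d\}$.
\end{enumerate}
In (c) we have $2\leq 2d\leq t-3$, so the two elements of $I(e)$ are distinct and not consecutive in $\Z_t$. Thus $I(e)$ determines the kind of $e$. In (b) it also determines the sum $c$. In (c) its elements add up to $4x$ and differ by $\pm2d$, so it determines $x$ and $d$, and hence $e$ itself.
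\end{proof}

\subsection{Main Construction}

\begin{defn}
A \textbf{fixing family} for $K_t$ is a family of paths in $K_t$ that separates every two distinct edges with the same sum.
\end{defn}

\begin{thm}\label{thm:recursion}
If $K_t$ has a fixing family of size $q$, and $0\leq r\leq s-1$, then
\[
f(K_{t+r})\leq t+\max\{q,f(K_r)\}.
\]
\end{thm}

\begin{proof}
Let $R_1,\dots,R_q$ be the fixing family, and let $S_1,\dots,S_m$ be a separating path system for the complete graph on $W$, where $m=f(K_r)$. For $1\leq i\leq\max\{q,m\}$, form a path $Q_i$ by joining an end of $R_i$ to an end of $S_i$ with one edge. If only one of $R_i$ and $S_i$ exists, let $Q_i$ be that path.

The joining edges lie inside neither $\Z_t$ nor $W$. So the paths $Q_i$ separate any two edges inside $W$, and any two edges inside $\Z_t$ with the same sum. By Lemma~\ref{lem:rotations}, the $t$ paths $P_c$ separate all other pairs.
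\end{proof}

We need one more lemma, which is proved in Section~\ref{sec:fixing}.

\begin{lem}\label{lem:fixing}
The graph $K_t$ has a fixing family of size $s+\lceil s/2\rceil$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, with $f(K_0)=0$. For $n\leq 4$, taking every edge as a path gives $f(K_n)\leq\binom n2\leq\frac76n+4$.

For $n\geq5$, put $s=\lceil n/3\rceil$, $t=2s+1$ and $r=n-t$. Then $2s+1\leq\max\{5,3s-2\}\leq n\leq 3s$, so $0\leq r\leq s-1$. By Theorem~\ref{thm:recursion} and Lemma~\ref{lem:fixing}, $f(K_n)$ is at most the larger of
\[
t+s+\left\lceil\frac s2\right\rceil\leq\frac{7s+3}{2}\leq\frac{7(n+2)}{6}+\frac32<\frac76n+4
\]
and
\[
t+f(K_r)\leq t+\frac76r+4\leq\frac76n+4. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fixing}}\label{sec:fixing}

Regard the vertices as the integers $0,1,\dots,2s$, and define the \textbf{length} of an edge $\{x,y\}$ to be $|x-y|$.

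\medskip\noindent\textbf{Step 1: Short edges.}
For $d\in[s]$, let $R_d$ be the path that runs through the residue classes $0,1,\dots,d-1$ modulo $d$ one after another, alternately in increasing and in decreasing order. For example, if $s=3$ then $R_3=(0,3,6,4,1,2,5)$. This path contains every edge of length $d$. Each of its other edges joins the least elements of two classes, which lie in $[0,d-1]$, or the greatest elements of two classes, which lie in $[2s-d+1,2s]$. Hence $R_d$ contains no edge of length greater than $d$.

\medskip\noindent\textbf{Step 2: Long edges.}
For $d=s+1,s+3,\dots$ with $d\leq 2s$, let
\[
R_d=(d,\ 0,\ d+1,\ 1,\ \dots,\ 2s,\ 2s-d).
\]
This is a path because $2s-d<d$, and it consists of all edges of length $d$ or $d+1$. These $\lceil s/2\rceil$ paths cover every edge of length greater than $s$.

\medskip\noindent\textbf{Step 3: Separation.}
Let $e$ and $e'$ be distinct edges with the same sum modulo $t$. They have different types, and therefore different lengths, say $\ell<\ell'$ respectively. If $\ell\leq s$, then $R_\ell$ contains $e$ but not $e'$.

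If $\ell>s$, then the integer sums of the endpoints of $e$ and of $e'$ both lie in $[s+1,3s-1]$. Being congruent modulo $2s+1$, they are equal. The length of an edge has the same parity as its integer sum, so $\ell'\geq\ell+2$. The path from Step 2 that contains $e$ therefore avoids $e'$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Asymptotic Bound}

When $t$ is prime there is a smaller fixing family, and the same recursion gives a quick proof of the weak case of the theorem on complete graphs in \cite{FMS}.

\begin{thm}\label{thm:asymptotic}
We have $f(K_n)=(1+o(1))n$.
\end{thm}

\begin{proof}
Suppose that $t=2s+1$ is prime. For $d\in[s]$, the path $(0,d,2d,\dots,(t-1)d)$ consists of all edges of type $d$ except $\{-d,0\}$. The $s$ omitted edges have different sums. So two distinct edges with the same sum have different types, and at least one of them lies on the path of its own type. Thus these $s$ paths form a fixing family.

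Given a large $n$, let $t=2s+1$ be the least prime with $t\geq\frac23n+1$, and put $r=n-t$. By the prime number theorem, $t=(\frac23+o(1))n$, so both $s$ and $r$ equal $(\frac13+o(1))n$. Also $n\leq 3s$, so $0\leq r\leq s-1$, and Theorem~\ref{thm:recursion} gives $f(K_n)\leq t+\max\{s,f(K_r)\}$. The quantity $L=\limsup f(K_n)/n$ is finite by Theorem~\ref{thm:main}, and it satisfies
\[
L\leq\frac23+\frac13\max\{1,L\}.
\]
Hence $L\leq1$, and Lemma~\ref{lem:lower} gives the matching lower bound.
\end{proof}

A positive answer to the next question would turn the proof of Theorem~\ref{thm:main} into a proof that $f(K_n)\leq n+O(1)$.

\begin{question}
Is there a simple construction, for every odd $t$, of a fixing family for $K_t$ of size $t/2+O(1)$?
\end{question}

\end{document}
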